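\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\dr{\mathsf d}
\def\n{\mathsf n}

\title[Expansion to all orders at low disorder]{Expansion to all orders of the invariant measure for random walk in the low disorder regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a nearest neighbor random walk on $\Z^d$, $d\ge2$, whose jump probabilities are i.i.d.\ and lie within a small distance $\epsilon$ of their mean. We expand the finite-dimensional marginals of every limiting invariant measure of the environmental process to all orders in $\epsilon$. No drift, ballisticity or symmetry condition is assumed. The remainders are bounded in $L^\infty$, and a suitable truncation is accurate up to $\exp(-\epsilon^{-c})$. The walk is ballistic unless the velocity given by the series is also stretched exponentially small. In particular, in every dimension $d\ge2$, a perturbation of the simple symmetric random walk is ballistic once its mean drift exceeds $C\epsilon^3$.
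\end{abstract}

\maketitle

\section{Introduction}

We expand the invariant measure of the environmental process of a random walk on $\Z^d$, $d\ge2$, at low disorder. Campos and Ram\'irez \cite{CR17} computed its marginals to first order, for walks whose mean drift is at least of the order of the disorder. Here they are computed to all orders, whatever the drift.

Let $V:=\{e\in\Z^d:|e|_1=1\}$, let $\mathcal P$ be the set of probability vectors on $V$, and let $\Omega:=\mathcal P^{\Z^d}$. In the environment $\omega\in\Omega$, the walk $(X_n)$ jumps from $x$ to $x+e$ with probability $\omega(x,e)$. Its quenched law when started at $x$ is $P_{x,\omega}$. The vectors $\omega(x)$ are i.i.d.\ under $\P$, and $P_x:=\int P_{x,\omega}d\P$ is the annealed law. Put
$$
p(e):=\E[\omega(0,e)],\qquad \zeta(x,e):=\omega(x,e)-p(e).
$$
Our only hypothesis is that, for all $x$ and $e$,
\begin{equation}\label{hyp}
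p(e)\ge2\kappa,\qquad |\zeta(x,e)|\le\epsilon\le\kappa .
\end{equation}
All environments considered below satisfy \eqref{hyp}. The local drift is $\dr(\omega):=\sum_e\omega(0,e)e$, and its mean is $\lambda:=\E[\dr]$.

With $\theta_x\omega(y):=\omega(x+y)$, the environmental process is $\bar\omega_n:=\theta_{X_n}\omega$. As in \cite{CR17}, consider its geometric Ces\`aro averages
$$
\Q_m:=\sum_{n\ge0}m(1+m)^{-n-1}P_0(\bar\omega_n\in\cdot\,),\qquad 0<m\le1 .
$$
A \emph{limiting invariant measure} is a weak limit point $\Q$ of $\Q_m$ as $m\downarrow0$. Such points exist by compactness. They are invariant because one step of the process maps $\Q_m$ to $(1+m)\Q_m-m\P$. If $\bar\omega_n$ converges in law, as it does in \cite{CR17}, then $\Q$ is its limit. For $B\subset\Z^d$, the marginals on $\mathcal P^B$ are denoted by $\Q_B$ and $\P_B$.

Throughout,
$$
\ell:=\lfloor\epsilon^{-1/100}\rfloor,\qquad N:=\ell^2 .
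$$
The term $\D_j$ of the expansion is a polynomial of degree at most $j$ in $\{\zeta(z,e):z\in B,e\in V\}$. It is given by formula \eqref{Dn}, in terms of the cumulants of $\zeta(0,\cdot)$ and a deterministic kernel $K$. As in \cite{CR17}, the kernel depends on $\epsilon$.

\begin{theo}\label{main}
Let $d\ge2$, $\kappa>0$, and let $B\subset\Z^d$ be finite. There are $\epsilon_0>0$ and $C$, depending only on $d,\kappa,B$, with the following property. If $\P$ satisfies \eqref{hyp} with $\epsilon\le\epsilon_0$, and $\Q$ is any limiting invariant measure, then $\Q_B\ll\P_B$ and $\P$-a.s.
\begin{equation}\label{main1}
\Bigl|\frac{d\Q_B}{d\P_B}-1-\sum_{j=1}^N\D_j\Bigr|\le e^{-\ell/(60d)},\qquad |\D_j|\le(Cj^4\epsilon)^j .
\end{equation}
For every $1\le n\le N$ one has $\P$-a.s.
\begin{equation}\label{main2}
\Bigl|\frac{d\Q_B}{d\P_B}-1-\sum_{j=1}^n\D_j\Bigr|\le C_n\epsilon^{n+1},
\end{equation}
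where $C_n$ depends only on $n,d,\kappa,B$. In \eqref{main2}, $K$ may be replaced by a kernel $K^{(n)}$ computed in $n$ explicit steps from the moments of $\omega(0)$ of order at most $n$.
\end{theo}

The first two terms have a simple form. Let $dk$ be normalized Lebesgue measure on $[-\pi,\pi]^d$, let $\hat p(k):=\sum_ep(e)e^{ik\cdot e}$, and put
$$
J(x):=\int\frac{e^{ik\cdot x}-1}{1-\hat p(k)}\,dk .
$$
In the notation of \cite{CR17}, $J=J_{p_\epsilon^*}$ and $\zeta=\epsilon\bar\xi$. Let $\varphi_\epsilon:=\log(1/\epsilon)$ if $d=2$, and $\varphi_\epsilon:=1$ if $d\ge3$.

\begin{corollary}\label{second}
In the setting of Theorem \ref{main}, $\P$-a.s.
$$
\frac{d\Q_B}{d\P_B}=1+A_1+O(\epsilon^2)=1+A_1+A_2+O(\epsilon^3\varphi_\epsilon),
$$
with constants depending only on $d,\kappa,B$. Here, with sums over $z,z'\in B$ and $e,e'\in V$,
\begin{align*}
A_1&:=\sum\zeta(z,e)J(z+e),\\
A_2&:=\sum\bigl(\zeta(z,e)\zeta(z',e')-\E[\zeta(z,e)\zeta(z',e')]\bigr)J(z+e-z')J(z'+e').
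\end{align*}
\end{corollary}

The series also gives a criterion for ballisticity. Condition $(T)$ holds in a direction if, for all unit vectors $\n$ near it, the annealed probability of leaving $\{|x\cdot\n|\le L\}$ through the side $\{x\cdot\n<0\}$ decays exponentially in $L$. Sznitman \cite{Sz01,Sz02} proved that, for uniformly elliptic i.i.d.\ environments and $d\ge2$, condition $(T)$ implies $X_n/n\to v$ $P_0$-a.s., with $v\ne0$ deterministic. Taking $B=\{0\}$, define
$$
v_*:=\E\bigl[\dr\,(1+\D_1+\dots+\D_N)\bigr].
$$

\begin{theo}\label{ball}
There is $\epsilon_0(d,\kappa)>0$ such that, if \eqref{hyp} holds with $\epsilon\le\epsilon_0$ and $|v_*|\ge e^{-\ell/(70d)}$, then $(T)$ holds in the direction of $v_*$, and $|v-v_*|\le e^{-\ell/(60d)}$.
\end{theo}

The main theorem of \cite{CR17} is the first expansion of Corollary \ref{second}, with error $O(\epsilon^{2-\eta})$ for any $\eta>0$, under the assumption that $\lambda\cdot e_1$ is at least of order $\epsilon$. It followed Sabot's expansion of the velocity \cite{Sa04}. Ram\'irez \cite[Section 4]{R16} asked how far the drift assumption can be relaxed. By Theorem \ref{main} it can be dropped. The error $O(\epsilon^2)$ is optimal, as we show in Section \ref{ssrw}.

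For perturbations of the simple symmetric random walk, ballisticity was known when $\lambda\cdot e_1$ exceeds $\epsilon^{3-\eta}$ for $d\ge4$, $\epsilon^{5/2-\eta}$ for $d=3$ \cite{Sz03}, and $C\epsilon^2$ for $d=2$ \cite{R16,LRSS17}. Refinements in terms of moments of $\zeta$ are given in \cite{RS19,FR19}. The threshold $\epsilon^{3-\eta}$ for $d=2,3$ is stated as open in \cite{LRSS17}, and we obtain $C\epsilon^3$ for all $d\ge2$. The preprint \cite{OA26} deduces ballisticity from directional transience; it is not used here. For ballistic walks, invariant measures equivalent to $\P$ are constructed in \cite{BCR16,Pe22}. Isotropic perturbations in $d\ge3$ are treated in \cite{BK91}.

One question remains. Under $(T)$ the limiting invariant measure is unique (see \cite{SZ99} and the discussion in \cite{CR17}). When $|v_*|<e^{-\ell/(70d)}$ we do not prove uniqueness, only that the marginal densities of any two limit points differ by at most $2e^{-\ell/(60d)}$.

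The proof has two parts. First we control the Green function up to times $e^{9\ell}$ by a renormalized series, each of whose graphs contains two edge-disjoint spanning trees. Self-energy renormalization is a standard device, see \cite{ESY08}. Bourgain \cite{Bo18} expanded averaged Green functions at weak disorder, and doubly connected graphs appear in \cite{YYY21}. We then pass to infinite times by showing that sufficiently rare local events under $\P$ remain rare under $\Q$. This part uses Kalikow's idea of weighting $\P$ by Green functions \cite{K81}, applied to boxes rather than sites.

Section \ref{ssrw} treats the simple symmetric random walk. The series is defined in Section \ref{series}, and Section \ref{cesaro} collects facts on the averages $\Q_m$. Sections \ref{green}, \ref{local} and \ref{rare} deal with the Green function, local functions and rare events. Theorem \ref{main} is proved in Section \ref{proof}, and Corollary \ref{second} and Theorem \ref{ball} in Section \ref{end}.

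Constants $c,C$ depend only on $d,\kappa,B$, and $\epsilon$ is small in terms of these. We write $|f|_r$ for the $l^r(\Z^d)$ norm, maximized over $e$ for a family $(f_e)_{e\in V}$, and $\|\cdot\|_q$ for the $L^q(\P)$ norm. Finally, $\Lambda_L:=[-L,L]^d\cap\Z^d$ and $\eta:=\epsilon^{3/4}$.

\section{Perturbations of the simple symmetric random walk}\label{ssrw}

\begin{corollary}\label{cube}
Let $d\ge2$. There are $\epsilon_0,C_0,C$, depending only on $d$, with the following property. If $|\omega(x,e)-\frac1{2d}|\le\epsilon/2$ for all $x,e$, with $\epsilon\le\epsilon_0$, and if $|\lambda|\ge C_0\epsilon^3$, then $(T)$ holds, $v\cdot\lambda>0$, and $|v-\lambda|\le C\epsilon^3\varphi_\epsilon$.
\end{corollary}

\begin{proof}
Theorem \ref{main} and Corollary \ref{second} with $B=\{0\}$ give
\begin{equation}\label{vel}
v_*=\lambda+\E[(\dr-\lambda)(A_1+A_2)]+O(\epsilon^4\varphi_\epsilon).
\end{equation}
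For the simple symmetric kernel $p_0$ one has $J(e)=-1$ for all $e\in V$. Since $\hat p-\hat p_0=O(\epsilon|k|^2+|\lambda||k|)$, and $|1-\hat p|\ge c|k|^2$,
$$
|J(e)+1|\le C\epsilon+C\int\min\bigl(|k|^{-1},|\lambda||k|^{-2}\bigr)dk\le C\epsilon+C|\lambda|\varphi_\epsilon
$$
for $|\lambda|\ge\epsilon^3$. As $\sum_e\zeta(0,e)=0$, we get $|v_*-\lambda|\le C\epsilon^3+C\epsilon^2|\lambda|\varphi_\epsilon$. This is at most $|\lambda|/2$ for large $C_0$, and at most $C\epsilon^3\varphi_\epsilon$ because $|\lambda|\le C\epsilon$. Theorem \ref{ball} concludes the proof.
\end{proof}

The exponents in Corollaries \ref{second} and \ref{cube} cannot be improved. Take $p(\pm e_1)=\frac1{2d}+t$, $p(\pm e_2)=\frac1{2d}-t$, and $p(e)=\frac1{2d}$ otherwise. Then
$$
J(e_1)-J(e_2)=at+O(t^2),\qquad a:=2\int\frac{(\cos k_1-\cos k_2)^2}{(1-\hat p_0(k))^2}\,dk>0 .
$$
Let $\zeta(0,\cdot)=\frac\epsilon4\chi\,(1_{e_1}-1_{e_2})$, with $\chi$ uniform on $\{-1,0,1\}$, and let $B=\{0\}$. For fixed small $t>0$, the term $A_2=A_1^2-\E A_1^2$ is of exact order $\epsilon^2$.

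Now take $t=\epsilon/8$, and add to $p$ an antisymmetric part so that $\lambda=-c\epsilon^3(e_1-e_2)$. This changes $J(e)$ by $O(\epsilon^3\varphi_\epsilon)$, so \eqref{vel} gives
$$
v_*=(a/192-c)\epsilon^3(e_1-e_2)+O(\epsilon^4\varphi_\epsilon).
$$
For $0<c<a/192$ the walk is ballistic and moves against its mean drift. This phenomenon was first found, in high dimensions, in \cite{BSZ03}.

\section{Construction of the perturbative expansion}\label{series}

To motivate the definitions, iterate the resolvent identity around $p$ and average over the environment outside $B$. This groups the factors $\zeta$ into cumulants. A run of consecutive factors that is averaged separately from the others creates a large sum when the drift is small. We absorb all such runs into the kernel.

Let $\pi$ be a partition of $[n]:=\{1,\dots,n\}$ in which every block is declared \emph{free} or \emph{pinned}. An interval is \emph{closed} if it is a nonempty union of free blocks. A \emph{configuration} is a sequence $(x_i,e_i)\in\Z^d\times V$, $i\in[n]$, such that $x_i$ takes a single value $x_A$ on each block $A$. Different blocks may occupy the same site.

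Let $c_A$ be the joint cumulant of $\zeta(0,e_i)$, $i\in A$. It vanishes for singletons, and $|c_A|\le(|A|^2\epsilon)^{|A|}$ by the formula for cumulants in terms of moments. Let $b\in[-\epsilon,\epsilon]^{B\times V}$ satisfy $\sum_eb(z,e)=0$ for each $z$. Put $c_A^b:=0$ if $x_A\notin B$. If $x_A\in B$, put $c_A^b:=b(x_A,e_i)$ for $A=\{i\}$, and $c_A^b:=-c_A$ for $|A|\ge2$.

For a family $K=(K_e)_{e\in V}$ of functions on $\Z^d$, define
\begin{align}
\Sigma_{n,e}[K](x)&:=\sum\ \prod_{A}c_A\prod_{i=1}^{n-1}K_{e_i}(x_{i+1}-x_i),\qquad n\ge2,\label{Sn}\\
\D_n[K](b)&:=\sum\ \prod_{A\text{ free}}c_A\prod_{A\text{ pinned}}c_A^b\prod_{i=1}^{n}K_{e_i}(x_{i+1}-x_i),\qquad x_{n+1}:=0.\label{Dn}
\end{align}
In \eqref{Sn} the sum runs over partitions into free blocks whose only closed interval is $[n]$, and over configurations with $x_1=0$, $x_n=x$, $e_n=e$. In \eqref{Dn} it runs over partitions with no closed interval, and over all configurations.

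\begin{lemma}\label{trees}
Consider a finite multigraph with a root $o$, in which each edge $a=(u,u')$ carries a function $f_a\in l^2(\Z^d)$. Suppose that every partition of the vertices into $k+1\ge2$ classes is crossed by at least $2k$ edges. Then
$$
\sum_{(x_u):\,x_o=0}\ \prod_a|f_a(x_{u'}-x_u)|\le\prod_a|f_a|_2 .
$$
If there are always at least $2k+1$ crossing edges, any one factor $|f_a|_2$ may be replaced by $|f_a|_\infty$.
\end{lemma}

\begin{proof}
By the theorem of Tutte and Nash-Williams \cite{Tu61,NW61}, the hypothesis is equivalent to the existence of two edge-disjoint spanning trees. Bound every other edge by $|f_a|_\infty\le|f_a|_2$, and apply the Cauchy--Schwarz inequality to the two trees. For the last assertion, delete the chosen edge first.
\end{proof}

\begin{lemma}\label{diag}
In \eqref{Sn} and \eqref{Dn}, replace the $i$-th occurrence of $K$ by an arbitrary family $f^i$, and each summand by its absolute value. Then $|\Sigma_n|_1$ and $|\D_n|$ are at most
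$$
(Cn^3\epsilon)^n\min_i\Bigl(|f^i|_\infty\prod_{j\ne i}|f^j|_2\Bigr).
$$
\end{lemma}

\begin{proof}
There are at most $(Cn)^n$ choices for $\pi$, the directions, and the positions of the pinned blocks. The product of the block weights is at most $(n^2\epsilon)^n$. Fix these choices. The blocks are the vertices of a graph with an edge from $i$ to $i+1$ for each kernel, and we check the stronger hypothesis of Lemma \ref{trees}.

For $\Sigma_n$, the root is the block containing $1$. None of the $k+1$ classes is an interval, so each consists of at least two maximal intervals. Hence $[n]$ is cut into at least $2k+2$ intervals, and at least $2k+1$ edges cross.

For $\D_n$, merge the pinned blocks and the point $n+1$ into the root. This only translates some of the kernels. Each of the $k$ classes not containing the root consists of at least two maximal intervals, and an edge leaves the class at the end of each of them. An edge also leaves the class of the root, since otherwise the other classes together would form a closed initial interval.
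\end{proof}

We now choose $K$. Let $m\in[e^{-9\ell},1]$. Let $\mathcal S$ be the set of real families $\sigma=(\sigma_e)_{e\in V}$ with $|(1+|x|)\sigma|_1\le\epsilon$; it is complete for $|\cdot|_1$. Write $\hat f(k):=\sum_xf(x)e^{ik\cdot x}$. For $\sigma\in\mathcal S$, define $G[\sigma]$ and $K[\sigma]$ by
$$
\Delta(k):=m+\sum_e\bigl(p(e)+\hat\sigma_e(k)\bigr)(1-e^{ik\cdot e}),\qquad
\hat G:=\frac1\Delta,\qquad \hat K_e:=\frac{e^{ik\cdot e}-1}{\Delta}.
$$

\begin{lemma}\label{fourier}
For $\sigma,\sigma'\in\mathcal S$ one has $|\Delta|\ge c(m+|k|^2)$ and $G,K_e\in l^1$. Moreover,
\begin{gather*}
|G|_\infty+|K|_2+|(1+|x|)K|_\infty\le C\ell,\qquad |mG|_2\le Cm^{1/2},\\
|K[\sigma]-K[\sigma']|_\infty\le C\ell\,|\sigma-\sigma'|_1 .
\end{gather*}
\end{lemma}

\begin{proof}
Let $u:=\sum_e(p(e)+\hat\sigma_e(0))e$. Since $|\hat\sigma_e(k)-\hat\sigma_e(0)|\le\epsilon|k|$,
$$
\operatorname{Re}\Delta\ge m+c|k|^2,\qquad \operatorname{Im}\Delta=-u\cdot k+O(|k|^2),\qquad |\nabla\Delta|\le C(|u|+|k|).
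$$
Wiener's lemma gives $G\in l^1$. For $d\ge2$ we have $\int(m+|k|^2)^{-1}dk\le C\ell$ and $\int(m+|k|^2)^{-2}dk\le C/m$. With Fourier inversion and Plancherel's identity, these give all the bounds except the one on $|x|K$. For that one,
$$
|x||K_e(x)|\le\int|\nabla\hat K_e|\,dk\le C\ell+C\int\frac{|k||u|\,dk}{(m+|k|^2+|u\cdot k|)^2}.
$$
On a shell $r\le|k|\le2r$, integration first in the direction of $u$ bounds the last integral by $Cr^d/(m+r^2)$. The sum over dyadic $r$ is at most $C\ell$.
\end{proof}

Put $\Psi_n(\sigma):=\sum_{j=2}^n\Sigma_j[K[\sigma]]$.

\begin{proposition}\label{fix}
For $n\le N$, the map $\Psi_n$ sends $\mathcal S$ into itself and is $\epsilon$-Lipschitz for $|\cdot|_1$. For $\sigma,\sigma'\in\mathcal S$ and $j\le N$,
\begin{gather}
|\Sigma_j[K[\sigma]]|_1+|\D_j[K[\sigma]]|\le(Cj^4\epsilon)^j,\label{unif}\\
|\D_j[K[\sigma]]-\D_j[K[\sigma']]|\le\eta^j|\sigma-\sigma'|_1 .\label{lip}
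\end{gather}
\end{proposition}

\begin{proof}
We use Lemmas \ref{diag} and \ref{fourier}, noting that $j(Cj^3\epsilon\ell)^j\le\eta^j$. In \eqref{Sn} we have $1+|x|\le\sum_i(1+|x_{i+1}-x_i|)$. Measuring the weighted edge in $l^\infty$ gives $|(1+|x|)\Sigma_j|_1\le\eta^j$. Next, change $K[\sigma]$ into $K[\sigma']$ one edge at a time, measuring the difference in $l^\infty$. This gives \eqref{lip} and the same bound for $\Sigma_j$. Since $\sum_{j\ge2}\eta^j\le\epsilon$, the claims on $\Psi_n$ follow.

For \eqref{unif}, write $K=\sum_{i\ge0}K^i$ by restricting $\hat K$ to the shells $2^{-i-1}\pi<|k|_\infty\le2^{-i}\pi$. From $|\hat K|\le C/|k|$ we get $|K^i|_2\le C$ and $|K^i|_\infty\le C2^{-i}$. Expand every edge, and measure one with the largest index in $l^\infty$. The sum over the indices is at most $C^j\sum_{i\ge0}(i+1)^j2^{-i}\le(Cj)^j$.
\end{proof}

Let $\sigma^*$ be the fixed point of $\Psi_N$. From now on $G$, $K$, $\Sigma_j$ and $\D_j$ are those associated with $\sigma^*$. In Theorem \ref{main} we take $m=e^{-\ell}$ and $b=\zeta|_B$, and $K^{(n)}:=K[\Psi_n^{\circ n}(0)]$.

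\section{Geometric Ces\`aro averages}\label{cesaro}

Let $P$ be the transition operator of the walk in $\omega$. Write $\nabla_eu(x):=u(x+e)-u(x)$ and $|\nabla u|:=\max_e|\nabla_eu|$. On kernels, $\nabla$ acts in the first variable. For $0<m\le1$, put
$$
g_m:=(m+1-P)^{-1}=\sum_{n\ge0}\frac{P^n}{(1+m)^{n+1}},\qquad h_m:=mg_m,\qquad \rho_m(y):=\sum_xh_m(x,y).
$$
The kernel $h_m$ is stochastic, and $d\Q_m/d\P=\rho_m(0)$ by translation invariance. Let $\omega^b$ be the environment equal to $p+b$ on $B$ and to $\omega$ elsewhere. A superscript $b$ means evaluation at $\omega^b$. The density of $(\Q_m)_B$ with respect to $\P_B$ is then $D_m(\zeta|_B)$, where
$$
D_m(b):=\E[\rho_m^b(0)].
$$

The \emph{$m$-killed walk} survives each step with probability $(1+m)^{-1}$. Started at $x$, it hits $y$ with probability $g_m(x,y)/g_m(y,y)$. We drop the index $m$ when it is fixed. We have $1/2\le g(x,x)\le1/m$ and
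\begin{gather}
g(x,y)\le m^{-1}(1+m)^{-|x-y|_1},\label{decay}\\
g(z,x)\,g(x,y)/g(x,x)\le g(z,y).\label{tri}
\end{gather}
The next lemma is a form of an estimate in the proof of \cite[Lemma 1]{Sa04}.

\begin{lemma}\label{grad}
One has $|\nabla g(x,y)|\le\kappa^{-1}g(x,y)/g(x,x)$. In particular, $|\nabla g(x,x)|\le\kappa^{-1}$ and $\rho(x)|\nabla g(x,y)|\le\kappa^{-1}\rho(y)$.
\end{lemma}

\begin{proof}
Let $a_e:=g(x+e,x)/g(x,x)\le1$ and $u_e:=g(x+e,y)-a_eg(x,y)\ge0$. Then $\nabla_eg(x,y)=u_e-(1-a_e)g(x,y)$. The equation $(m+1-P)g=I$, at $(x,x)$ and at $(x,y)$, gives
$$
m+\sum_e\omega(x,e)(1-a_e)=\frac1{g(x,x)},\qquad \sum_e\omega(x,e)u_e\le\frac{g(x,y)}{g(x,x)}.
$$
So $u_e$ and $(1-a_e)g(x,y)$ both lie in $[0,\kappa^{-1}g(x,y)/g(x,x)]$. The last assertion follows by summing \eqref{tri} over $z$.
\end{proof}

Say that $\omega$ is \emph{$M$-flat} on a finite set $\Lambda$ if $g(z,x)\le Mg(z,y)$ for all $z\in\Z^d$ and $x,y\in\Lambda$.

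\begin{lemma}\label{flat}
If $\omega$ and $\omega'$ agree off $\Lambda$, and are respectively $M$-flat and $M'$-flat on $\Lambda$, then their Green functions satisfy $g'\le\kappa^{-2}MM'g$ everywhere.
\end{lemma}

\begin{proof}
Decomposing paths at their first and last visits to $\Lambda$ gives
$$
g(x,y)=g_\circ(x,y)+\sum_{z,z'\in\Lambda}\nu(x,z)\,g(z,z')\,\tau(z',y).
$$
Here $g_\circ$ and $\nu$ do not depend on $\omega|_\Lambda$. The factor $\tau$ depends on it only through the first step, so it changes by a factor at most $\kappa^{-1}$. Let $\tau(z'):=m\sum_y\tau(z',y)$ and $E:=\sum_{z'\in\Lambda}\tau(z')$. For $z\in\Lambda$ we have $\sum_{z'\in\Lambda}g(z,z')\tau(z')=m\sum_yg(z,y)=1$. Thus $(ME)^{-1}\le g\le M/E$ on $\Lambda\times\Lambda$. The same holds for $\omega'$, with $E'\ge\kappa E$. Therefore $g'\le\kappa^{-1}MM'g$ on $\Lambda\times\Lambda$, and the decomposition gives the claim.
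\end{proof}

Since $g(z,x+e)\ge\kappa g(z,x)/2$, every environment is $C$-flat on $B\cup\{0\}$. Consequently
\begin{equation}\label{gb}
g^b\le Cg,\qquad \rho^b\le C\rho .
\end{equation}

\section{Expansion of the Green function}\label{green}

Fix $m\in[e^{-9\ell},1]$. We identify $f\in l^1(\Z^d)$ with the operator of kernel $f(y-x)$, so that $K_e=\nabla_eG$. For a row vector $\alpha$ we write $(\alpha Y)(z):=\sum_x\alpha(x)Y(x,z)$. Put
$$
W_1:=\sum_e\zeta(\cdot,e)\nabla_e,\qquad W_j:=-\sum_e\Sigma_{j,e}\nabla_e\quad(2\le j\le N).
$$
The equation $\sigma^*=\Psi_N(\sigma^*)$ gives $m+1-P=G^{-1}-\sum_{j\le N}W_j$. Let $Y_0:=I$ and
$$
Y_n:=\sum_{r\ge1}\ \sum_{n_1+\dots+n_r=n}W_{n_1}G\cdots W_{n_r}G .
$$
Multiplying $\sum_{n\le N}GY_n$ by $m+1-P$ on either side yields
\begin{equation}\label{res}
g-\sum_{n=0}^NGY_n=\sideset{}{^*}\sum GY_nW_jg=\sideset{}{^*}\sum gW_jGY_n ,
\end{equation}
where $\sum^*$ runs over $n,j\le N$ with $n+j>N$. All kernels here are dominated by summable convolution kernels. The identity also holds in $\omega^b$, with the same $G$ and $\Sigma_j$.

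\begin{lemma}\label{mom}
Let $1\le n\le N$, let $q\le2\ell^5$ be even, and let $\alpha$ be deterministic. Then $\E[(1Y_n^b)(0)]=\D_n(b)$, and for all $z$,
$$
\|(\alpha Y_n^b)(z)\|_q\le\eta^n|\alpha|_\infty,\qquad \bigl\||\alpha Y_n|_2\bigr\|_q\le\eta^n|\alpha|_2 .
$$
The first bound also holds for $Y_n$, by taking $B=\emptyset$.
\end{lemma}

\begin{proof}
Consider the expectation of a product of $q$ factors $Y_n^b$, and represent each factor by a line of $n$ points. Expand each $\Sigma_j$ by \eqref{Sn}, and apply the moment-cumulant formula to the remaining variables $\zeta^b$. By independence, their joint cumulant on a block $A$ vanishes unless all its sites coincide. It then equals $c_A+c_A^b$. Call $A$ free or pinned according to which of these two terms is chosen, and call the blocks coming from the $\Sigma_j$ free.

We obtain a sum over partitions $\pi$ of the $qn$ points, with no free singleton, together with a family $\mathcal I$ of minimal closed intervals. These intervals lie within single lines, and record the factors $\Sigma_j$. The weight depends on $\mathcal I$ only through the sign $(-1)^{|\mathcal I|}$. A nonempty intersection of closed intervals is closed, so distinct minimal closed intervals are disjoint. Hence $\mathcal I$ ranges over all subsets of the set of minimal closed intervals of $\pi$. The signs cancel unless $\pi$ has no closed interval. For a single line this gives $\E[(1Y_n^b)(0)]=\D_n(b)$.

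As in Lemma \ref{diag}, the choices and block weights contribute at most $(C(qn)^3\epsilon)^{qn}$. For the first bound, estimate the factors $\alpha$ by $|\alpha|_\infty$, and merge the common endpoint $z$ and the pinned blocks into a root. In a partition of the resulting graph, every class without the root contains at least two maximal intervals. An edge leaves the class at the end of each. So Lemma \ref{trees} bounds the sum over positions by $|\alpha|_\infty^q|K|_2^{qn}$.

For the second bound, the lines come in pairs sharing a summed endpoint. The sum over that endpoint of the last two kernels is at most $|K|_2^2$. Join a root to the first point of every line by an edge carrying $\alpha$. Every class without the root is now entered by at least two edges, so Lemma \ref{trees} gives $|\alpha|_2^q|K|_2^{qn}$. In both cases we conclude from $C(qn)^3\epsilon|K|_2\le C\ell^{22}\epsilon\le\eta$.
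\end{proof}

\begin{proposition}\label{quenched}
For $m\in[e^{-9\ell},1]$ and $q=2\ell^5$,
\begin{gather}
\Bigl|D_m(b)-1-\sum_{n=1}^N\D_n(b)\Bigr|\le e^{-\ell^2},\label{Dm}\\
\|\rho_m(0)\|_q\le2,\qquad \|g_m(0,0)\|_q\le C\ell,\label{col}\\
\bigl\||\nabla_eg_m(0,\cdot)|_2\bigr\|_q\le C\ell,\qquad \bigl\||h_m(0,\cdot)|_2\bigr\|_q\le Cm^{1/2}.\label{row}
\end{gather}
\end{proposition}

\begin{proof}
For \eqref{Dm} and \eqref{col}, use the first form of \eqref{res}. Apply Lemma \ref{mom} with $\alpha=m1G=1$ or with $\alpha=G(0,\cdot)$. The operator $W_j$ is dominated by a deterministic convolution kernel of $l^1$ norm $C\eta^j$. By \eqref{decay}, $g$ is dominated by one of $l^1$ norm $Cm^{-d-1}\le e^{C\ell}$. By Minkowski's inequality, the remainder has $L^q$ norm at most $e^{C\ell}\eta^N\le e^{-\ell^2}$.

For \eqref{row}, use the second form, with $\alpha=K_e$ or $\alpha=mG$. The operator $W_jG$ is a combination of translates of the $K_e$, with coefficients dominated in the same way. So Lemma \ref{mom} gives $\||W_jGY_n(x,\cdot)|_2\|_q\le C\ell\eta^{j+n}$, and the remainder is again at most $e^{-\ell^2}$. Lemma \ref{fourier} bounds the main terms.
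\end{proof}

\section{Concentration for local functions}\label{local}

Let $Z$ be a continuous function of the environment, and let $\operatorname{osc}_xZ(\omega)$ be the largest change of $Z(\omega)$ caused by changing $\omega(x)$. The moment inequality of \cite[Theorem 2]{BBLM05} implies that, for $q\ge2$,
\begin{equation}\label{ES}
\|Z-\E Z\|_q\le4\sqrt q\,\Bigl\|\Bigl(\sum_x(\operatorname{osc}_xZ)^2\Bigr)^{1/2}\Bigr\|_q .
\end{equation}
It extends from finitely many sites to $\Z^d$ by conditioning and martingale convergence. Inequalities of this kind are applied to correctors in \cite{GO11} and to the present model in \cite{FR19}.

\begin{proposition}\label{conc}
Let $m\in[e^{-9\ell},e^{-\ell}]$ and $q=2\ell^3$. Let $f$ be a continuous function of $\omega|_{\Lambda_R}$ with $|f|\le1$, and let $u(x):=\sum_yg_m(x,y)f(\theta_y\omega)$. Then
$$
\|\nabla_eu(0)\|_q\le\ell^4|\Lambda_R|,\qquad \|mu(0)-\Q_m(f)\|_q\le\ell^4|\Lambda_R|\,m^{1/2}.
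$$
\end{proposition}

\begin{proof}
Write $F(y):=f(\theta_y\omega)$ and $s(x):=\max_e|\nabla_eg(x,\cdot)|_2$. Use primes for the quantities obtained after changing $\omega(x)$. Then
$$
u'-u=g(F'-F)+g(P'-P)u' .
$$
Here $|F'-F|\le2\cdot1_{x+\Lambda_R}$, and $(P'-P)u'$ is supported at $x$, where it is at most $C\epsilon|\nabla u'(x)|$. Taking the gradient at $x$ and using $|\nabla g(x,x)|\le\kappa^{-1}$ gives $|\nabla u'(x)|\le2|\nabla u(x)|+4|\Lambda_R|s(x)$.

Let $Z:=\sum_ya(y)F(y)$, where $a$ is $\nabla_eg(0,\cdot)$ or $h_m(0,\cdot)$. Put $t:=1$ in the first case and $t:=m^{1/2}$ in the second. By stationarity, $\E Z=0$ in the first case, and $\E Z=\Q_m(f)$ in the second. We have
$$
\operatorname{osc}_xZ\le2\sum_{y\in x+\Lambda_R}|a(y)|+C\epsilon|a(x)|\bigl(|\nabla u(x)|+|\Lambda_R|s(x)\bigr).
$$
Let $U:=\Lambda_{m^{-2}}$. By \eqref{decay} and $|\nabla u|,s\le2/m$, the part of the last term with $x\notin U$ has $l^2$ norm at most $|\Lambda_R|e^{-\ell^2}$. Hence
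$$
\Bigl(\sum_x(\operatorname{osc}_xZ)^2\Bigr)^{1/2}\le C|a|_2\Bigl(|\Lambda_R|+\epsilon\max_U|\nabla u|+\epsilon|\Lambda_R|\max_Us\Bigr)+|\Lambda_R|e^{-\ell^2}.
$$
By \eqref{row} and Markov's inequality, $|a|_2\le\ell^2t$ and $\max_Us\le\ell^2$ outside an event of probability $e^{-\ell^5}$. On that event the right side is at most $e^{C\ell}|\Lambda_R|$, so it contributes at most $e^{C\ell-\ell^2/2}|\Lambda_R|$ in $L^q$.

Let $A:=\max_e\|\nabla_eu(0)\|_q<\infty$. Since $(2d|U|)^{1/q}\le2$, we have $\|\max_U|\nabla u|\|_q\le2A$. Thus \eqref{ES} gives
$$
\|Z-\E Z\|_q\le C\ell^{7/2}t\,(|\Lambda_R|+\epsilon A).
$$
In the first case the term $\epsilon A$ can be absorbed, giving $A\le\ell^4|\Lambda_R|$. The second bound follows.
\end{proof}

\section{Rare events under the invariant measure}\label{rare}

Set $\beta:=e^{-9\ell}$, $\gamma:=e^{-3\ell}$ and $\bar v:=\Q_\beta(\dr)$. In this section $0<\mu\le\beta$ is arbitrary, and no bound depends on $\mu$.

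\begin{proposition}\label{transfer}
If the event $F$ depends only on $\omega|_{\Lambda_{1/\gamma}}$, then
$$
\Q_\mu(F)\le e^{C\ell^2}\P(F)^{1/2}.
$$
\end{proposition}

The proof uses approximate harmonic coordinates. Call a box \emph{good} if there is a map $\psi$, from the box and its outer boundary to $\R^d$, such that
$$
|\nabla_e\psi(x)-e|\le\epsilon^{1/2},\qquad |(P-1)\psi(x)-\bar v|\le\gamma
$$
for all $x$ in the box and all $e\in V$. Otherwise call it \emph{bad}. Goodness is a closed condition on the environment in the box, and it passes to sub-boxes.

Consider $\psi(x):=x+\chi(x)$, where $\chi(x):=\sum_yg_\beta(x,y)(\dr(\theta_y\omega)-\bar v)$. It satisfies $(P-1)\psi=\bar v+\beta\chi$. Proposition \ref{conc}, applied to the components of $(\dr-\lambda)/(2\epsilon)$, bounds the $L^{2\ell^3}$ norms of $\nabla_e\chi$ and $\beta\chi$ by $C\epsilon\ell^4$ and $\beta^{1/2}$. By Markov's inequality and a union bound,
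\begin{equation}\label{bad}
\P(\Lambda_L\text{ is bad})\le e^{-\ell^3}\qquad\text{for }L\le e^{4\ell}.
\end{equation}

A \emph{weight of order $j$} is a product of at most $j$ factors of the form $g_\mu(x,y)$ or $\rho_\mu(y)$.

\begin{lemma}\label{energy}
Let $L\le4/\max(|\bar v|,\gamma)$, let $F$ depend only on the environment in a translate of $\Lambda_L$, and let $W$ be a weight of order $3$. Then
$$
\E[W1_F]\le e^{C\ell^2}\P(F)^{1/2}\,\E[W].
$$
\end{lemma}

\begin{proof}
We may take the box to be $\Lambda:=\Lambda_L$, with $L$ an integer. Let $e^{-t(x,y)}$ be the probability that the $\beta$-killed walk from $x$ hits $y$ without leaving $\Lambda$. Then $t$ satisfies the triangle inequality, depends only on $\omega|_\Lambda$, and is at most $\log(2/\kappa)$ for neighbors.

\emph{Step 1. If $y+\Lambda_{3r}\subset\Lambda$ is good and $|x-y|_1\le r$, then $t(x,y)\le C\ell$.}
Let $s(z):=|\psi(z)-\psi(y)|$, which is within $\epsilon^{1/2}|z-y|_1$ of $|z-y|$. In the box we have $s\,|(P-1)\psi|\le C$ and $\beta s^2\le1$. Also $\sum_e\omega(z,e)(\nabla_e\psi(z)\cdot\n)^2\ge\kappa$ for every unit vector $\n$. For $a>0$ and $s\ge4$, Taylor's formula gives
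$$
(P-1)s^{-a}\ge s^{-a-2}\bigl(\tfrac12\kappa a(a+2)-Ca-C_a/s\bigr).
$$
Fix $a$ large and then $s_0\ge4$ large, so that the right side is at least $\beta s^{-a}$ when $s\ge s_0$. Then $s^{-a}$ is a submartingale for the killed walk until it enters $\{s<s_0\}$ or leaves the box.

Suppose that $s(x)\ge s_0$. The submartingale starts above $(3r/2)^{-a}$. It is at most $(2r)^{-a}$ on leaving the box, and at most $1$ on entering $\{s<s_0\}$. So the walk enters this set with probability at least $cr^{-a}$. From any point of that set it hits $y$ with probability at least $c$, by ellipticity. Since $\log r\le C\ell$, the claim follows.

\emph{Step 2. Moments of $\max t$.}
Let $\mathcal N$ be the number of bad boxes $z+\Lambda_{5r}\subset\Lambda$ with $r\in\{1,2,4,\dots\}$ and $z\in r\Z^d$. Join $x\in\Lambda$ to $0$ by a path $(x_i)$ that at each step reduces a coordinate of largest modulus. This is an $l^1$ geodesic, and $|x_i|_\infty\le L-\lfloor i/d\rfloor$.

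Consider the dyadic time intervals $[ir,(i+1)r]$, cut off at the end of the path. There are at most $C\ell$ relevant values of $r$. Let $z$ be a point of $r\Z^d$ nearest to $x_{ir}$, and call the interval \emph{regular} if $z+\Lambda_{5r}$ is contained in $\Lambda$ and good. By Step 1, crossing a regular interval in either direction costs at most $C\ell$.

The containment can fail only for $i<7d$, and each bad box is assigned to at most $C$ intervals. So at most $C(\ell+\mathcal N)$ intervals are irregular. Start from the whole path and keep halving irregular intervals of length greater than one. This leaves at most $C(\ell+\mathcal N)$ pieces. Passing through the origin, we get
$$
T:=\max_{x,y\in\Lambda}t(x,y)\le C\ell(\ell+\mathcal N).
$$
The boxes tested in the definition of $\mathcal N$ split into $C\ell$ families, each consisting of at most $e^{C\ell}$ disjoint boxes. By H\"older's inequality, independence and \eqref{bad},
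$$
\E[e^{6T}]\le e^{C\ell^2}\bigl(1+e^{C\ell^2-\ell^3}\bigr)^{e^{C\ell}}\le2e^{C\ell^2}.
$$

\emph{Step 3. Resampling.}
The ratio $g_\mu(x,y)/g_\mu(x,x)$ is the total weight of the killed paths from $x$ to $y$ that do not return to $x$. It is therefore nonincreasing in $\mu$. For $x,y\in\Lambda$, it is at least
$$
g_\beta(x,y)/g_\beta(x,x)\ge\beta e^{-T}/2 .
$$
By \eqref{tri}, $\omega$ is $M$-flat on $\Lambda$ for $g_\mu$, with $M:=2e^T/\beta$. This $M$ depends only on $\omega|_\Lambda$.

Let $\omega'$ be obtained from $\omega$ by resampling $\Lambda$ independently. Lemma \ref{flat} gives $W(\omega)M(\omega')^{-3}\le CM(\omega)^3W(\omega')$. Multiplying by $1_F(\omega)$ and taking expectations,
$$
\E[W1_F]\,\E[M^{-3}]\le C\,\E[M^31_F]\,\E[W].
$$
We conclude with Jensen's inequality, the Cauchy--Schwarz inequality and Step 2.
\end{proof}

When $\bar v$ is not small, Lemma \ref{energy} applies only to small boxes. It then yields a version of Kalikow's condition on the scale $1/|\bar v|$.

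\begin{lemma}\label{kal}
Suppose that $|\bar v|\ge4\gamma$, and let $\n$ be a unit vector with $\n\cdot\bar v\ge|\bar v|/2$. Let $r:=\lceil1/|\bar v|\rceil$ and $\vartheta:=c_1/r$, where $c_1>0$ is a small constant. For every $s\le0$ and every weight $W$ of order $2$,
$$
\sum_y\E[Wg_\mu(0,y)]\,e^{-\vartheta|y\cdot\n-s|}\le Cr^{d+2}e^{\vartheta s}\,\E[W].
$$
\end{lemma}

\begin{proof}
Let $\tau$ be the exit time from $x+\Lambda_r$ of the walk started at $x$, and suppose that this box is good. Inside it, $(P-1)\psi\cdot\n\ge|\bar v|/4$ and $(P-1)|\psi-\psi(x)|^2\le C$. Optional stopping gives $cr^2\le E_{x,\omega}\tau\le Cr^2$, and then
$$
E_{x,\omega}[(X_\tau-x)\cdot\n]\ge c|\bar v|r^2-C\epsilon^{1/2}r\ge cr .
$$
Put
$$
w(x):=e^{-\vartheta|x\cdot\n-s|},\qquad H(x):=\int_{x\cdot\n}^\infty\vartheta e^{-\vartheta|t-s|}dt .
$$
Thus $0\le H\le2$ and $H(0)=e^{\vartheta s}$. Let $\Pi(x,y):=E_{x,\omega}[(1+\mu)^{-\tau};X_\tau=y]$. By Taylor's formula,
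$$
(H-\Pi H)(x)\ge\vartheta w(x)\bigl(E_{x,\omega}[(X_\tau-x)\cdot\n]-C\vartheta r^2\bigr).
$$
Let $\mathcal B$ be the set of $x$ for which $x+\Lambda_{2r}$ is bad. For small $c_1$, the right side is at least $cw(x)$ off $\mathcal B$, and at least $-Cw(x)$ everywhere.

Let $\Gamma(x):=\sum_{j\ge0}\Pi^j(0,x)\le2g_\mu(0,x)$. Since $\sum_x\Gamma(x)(H-\Pi H)(x)=H(0)$,
$$
\sum_x\Gamma(x)w(x)\le CH(0)+C\sum_{x\in\mathcal B}g_\mu(0,x)w(x).
$$
For $y\notin\mathcal B$, the strong Markov property and the bound $E_{x,\omega}\tau\le Cr^2$ give $g_\mu(0,y)\le Cr^2\sum_{x\in y+\Lambda_r}\Gamma(x)$. Therefore
$$
\sum_yg_\mu(0,y)w(y)\le Cr^{d+2}\Bigl(H(0)+\sum_{y\in\mathcal B}g_\mu(0,y)w(y)\Bigr).
$$
Multiply by $W$ and take expectations, which are finite because $\mu>0$. Since $2r\le4/|\bar v|$, Lemma \ref{energy} and \eqref{bad} give
$$
\E[Wg_\mu(0,y)1_{y\in\mathcal B}]\le e^{C\ell^2-\ell^3/2}\,\E[Wg_\mu(0,y)].
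$$
As $r\le e^{3\ell}$, the last sum can be absorbed in the left side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
If $|\bar v|<4\gamma$, apply Lemma \ref{energy} with $W=\rho_\mu(0)$. Otherwise, use the term $y=0$ of Lemma \ref{kal} twice, with $s=0$. This gives $\E[\rho_\mu(z)g_\mu(0,0)^2]\le e^{C\ell}$ for every $z$.

Let $\Lambda:=\Lambda_{1/\gamma}$, and let $\nu$ be $\mu$ times the sum over $x$ of the probability that the $\mu$-killed walk from $x$ hits $\Lambda$. Then $\nu$ is independent of $F$, and
$$
\rho_\mu(0)\le\nu\,g_\mu(0,0),\qquad \nu\le2\sum_{z\in\Lambda}\rho_\mu(z).
$$
Hence $\Q_\mu(F)\le\E[\nu g_\mu(0,0)^2]^{1/2}\,\E[\nu1_F]^{1/2}\le e^{C\ell}\P(F)^{1/2}$.
\end{proof}

We will use the following consequence. Suppose that $0\le Z\le e^{C\ell}$, and that $Z$ is uniformly within $e^{-\ell^2}$ of a function $Z'$ of $\omega|_{\Lambda_{1/\gamma}}$. The event $\{|Z'|>3\|Z'\|_{2\ell^3}\}$ has $\P$-probability at most $e^{-2\ell^3}$. So Proposition \ref{transfer} gives
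\begin{equation}\label{trans}
\Q_\mu(Z)\le3\|Z\|_{2\ell^3}+Ce^{-\ell^2}.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $m:=e^{-\ell}$ and $0<\mu\le\beta$. We will prove that, uniformly in $b$,
\begin{equation}\label{stab}
|D_\mu(b)-D_m(b)|\le e^{-\ell/(50d)}.
\end{equation}
Put $m_1:=e^{-\ell/(8d)}$ and $h:=h_{m_1}$. Define
$$
f(\omega):=\sum_yh^b(-y,0)(\theta_y\omega).
$$
The summand is $h(0,y)$ computed after placing $p+b$ on $y+B$, so $0\le f\le C$ by \eqref{gb}. For $0<a\le a'\le1$, the equation $\rho_a(a+1-P)=a1$ gives
\begin{equation}\label{inv}
\rho_a=\frac a{a'}\rho_{a'}+\Bigl(1-\frac a{a'}\Bigr)\rho_ah_{a'} .
\end{equation}

\emph{Step 1. For $a\in\{\mu,m\}$ one has $|D_a(b)-\Q_a(f)|\le C\ell m_1^{1/5}$.}
Write $g:=g_a$ and $\rho:=\rho_a$. By \eqref{inv} in $\omega^b$, by \eqref{gb}, and by translation invariance,
$$
D_a(b)=\E\sum_x\rho^b(x)h^b(x,0)+O(a/m_1),\qquad \Q_a(f)=\E\sum_x\rho(x)h^b(x,0).
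$$
The identity $\rho^b-\rho=\rho^b(P^b-P)g$ gives $|\rho^b(x)-\rho(x)|\le C\sum_{z\in B}\rho(z)|\nabla g(z,x)|$. Also $h^b(x,0)\le Ch(x,z)$ for $z\in B$. Translating $x$ to the origin, we obtain
\begin{equation}\label{err}
|D_a(b)-\Q_a(f)|\le Cm_1+C\,\E\sum_yh(0,y)\rho(y)|\nabla w(y)|,
\end{equation}
where $w(y):=g(0,0)-g(y,0)$.

The function $w$ is bounded and nonnegative, vanishes at $0$, and satisfies $(P-1)w\le1_{\{0\}}$. By ellipticity, $|\nabla w|\le C(1+w)$. Since $\log(1+t)\le t-ct^2$ for $-1<t\le C$,
$$
(P-1)\log(1+w)\le1_{\{0\}}-c\,|\nabla w|^2/(1+w)^2 .
$$
For bounded $\phi$ we have $g_{m_1}(P-1)\phi=h\phi-\phi$. Evaluate this at $0$, with $\phi=w$ and with $\phi=\log(1+w)$. We get
$$
\sum_yh(0,y)w(y)\le g_{m_1}(0,0),\qquad \sum_yh(0,y)\frac{|\nabla w(y)|^2}{(1+w(y))^2}\le Cm_1g_{m_1}(0,0).
$$
H\"older's inequality now gives
$$
\sum_yh(0,y)|\nabla w(y)|^{2/3}\le Cm_1^{1/3}(1+g_{m_1}(0,0)).
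$$
Lemma \ref{grad} gives $\rho(y)|\nabla w(y)|\le C\rho(0)$. Distinguishing whether or not $|\nabla w(y)|\le m_1^{1/5}$,
$$
\rho(y)|\nabla w(y)|\le m_1^{1/5}\rho(y)+Cm_1^{-2/15}\rho(0)|\nabla w(y)|^{2/3}.
$$
Moreover, $\E\sum_yh(0,y)\rho(y)=\Q_a(\rho_{m_1}(0))$. So the expectation in \eqref{err} is at most
$$
Cm_1^{1/5}\,\Q_a(Z),\qquad Z:=1+\rho_{m_1}(0)+g_{m_1}(0,0).
$$
For $a=m$, the Cauchy--Schwarz inequality and \eqref{col} give $\Q_a(Z)\le C\ell$. For $a=\mu$, the same bound follows from \eqref{col} and \eqref{trans}. Indeed, $Z\le e^{C\ell}$, and discarding paths of more than $e^{2\ell}$ steps changes $Z$ by at most $e^{-\ell^2}$.

\emph{Step 2. One has $|\Q_\mu(f)-\Q_m(f)|\le C\ell^4m^{1/4}$.}
Let $R:=\lceil m_1^{-2}\rceil$, and define $f_R$ by keeping in $f$ only the paths of at most $R$ steps. Then $f_R$ is a continuous function of $\omega|_{\Lambda_R}$, and $0\le f_R\le C$. Also
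$$
|f-f_R|\le\sum_{n>R}(2n+1)^d(1+m_1)^{-n}\le e^{-\ell^2},\qquad |\Lambda_R|\le Cm^{-1/4}.
$$
Let $U:=\sum_yh_m(0,y)f_R(\theta_y\omega)$. By \eqref{inv} and translation invariance, $\Q_\mu(f_R)=\Q_\mu(U)+O(\mu/m)$. Proposition \ref{conc} gives $\|U-\Q_m(f_R)\|_{2\ell^3}\le C\ell^4m^{1/4}$. Discarding paths of more than $e^{2\ell}$ steps shows that \eqref{trans} applies to $|U-\Q_m(f_R)|$. This proves the claim.

\emph{Step 3. Conclusion.}
Steps 1 and 2 give \eqref{stab}. Let $\Phi:=1+\sum_{j\le N}\D_j$. Together with \eqref{Dm}, we obtain
\begin{equation}\label{final}
|D_\mu(b)-\Phi(b)|\le e^{-\ell/(60d)}\qquad\text{for all }\mu\le\beta .
\end{equation}
Thus $|\Q_\mu(\phi)-\E[\phi\Phi]|\le e^{-\ell/(60d)}\E|\phi|$ for every continuous function $\phi$ of $\omega|_B$. This inequality passes to any weak limit point $\Q$. It gives $\Q_B\ll\P_B$ and the first bound of \eqref{main1}. The second bound is \eqref{unif}.

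For $j\le N$, each term of the sequence $(Cj^4\epsilon)^j$ is at most half the previous one. Also $e^{-\ell/(60d)}\le C_n\epsilon^{n+1}$. This proves \eqref{main2}.

For the same reason, $|\Psi_n(\sigma^*)-\sigma^*|_1\le C_n\epsilon^{n+1}$. Since $\Psi_n$ is $\epsilon$-Lipschitz and $|\sigma^*|_1\le\epsilon$, it follows that $|\Psi_n^{\circ n}(0)-\sigma^*|_1\le C_n\epsilon^{n+1}$. By \eqref{lip}, $K$ may be replaced by $K^{(n)}$ in \eqref{main2}.\qed

\section{Proofs of Corollary \ref{second} and Theorem \ref{ball}}\label{end}

\begin{proof}[Proof of Corollary \ref{second}]
For $n\le2$, only partitions all of whose blocks are pinned contribute to \eqref{Dn}. Thus $\D_1=\sum\zeta(z,e)K_e(-z)$ and
$$
\D_2=\sum\bigl(\zeta(z,e)\zeta(z',e')-\E[\zeta(z,e)\zeta(z',e')]\bigr)K_e(z'-z)K_{e'}(-z').
$$
Let $K^0_e(y):=J(e-y)-J(-y)$, whose Fourier transform is $(e^{ik\cdot e}-1)/(1-\hat p(k))$. Because $\sum_e\zeta(z,e)=0$, replacing $K$ by $K^0$ turns $\D_1$ and $\D_2$ into $A_1$ and $A_2$. By \eqref{unif} we have $|\sigma^*|_1\le C\epsilon^2$, and also $m\le\epsilon^4$. Hence
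$$
|K-K^0|_\infty\le C\int\min\bigl(|k|^{-1},\epsilon^2|k|^{-2}\bigr)dk\le C\epsilon^2\varphi_\epsilon .
$$
Since $|K^0|_\infty\le C$, the result follows from \eqref{main2} with $n=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
By \eqref{final} with $B=\{0\}$,
\begin{equation}\label{vv}
|\Q_\mu(\dr)-v_*|\le e^{-\ell/(60d)}\qquad\text{for all }\mu\le\beta .
\end{equation}
In particular $|\bar v-v_*|\le|v_*|/10$. So Lemma \ref{kal} applies to every $\n$ near $v_*/|v_*|$. Take $W=1$ there and let $\mu\downarrow0$. If the walk enters $\{y\cdot\n\le s\}$, where $s\le0$, it does so at a point with $|y\cdot\n-s|\le1$. Therefore
$$
P_0\Bigl(\inf_nX_n\cdot\n\le s\Bigr)\le Cr^{d+2}e^{\vartheta s},
$$
which implies $(T)$. Hence $X_n/n\to v$ a.s., and $E_0[X_n]/n\to v$ by bounded convergence. Finally,
$$
\Q_\mu(\dr)=\mu^2\sum_{n\ge0}(1+\mu)^{-n-1}E_0[X_n]\longrightarrow v\qquad\text{as }\mu\downarrow0,
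$$
so \eqref{vv} gives the bound on $|v-v_*|$.
\end{proof}

\begin{thebibliography}{BBLM05}

\bibitem[BCR16]{BCR16} N. Berger, M. Cohen and R. Rosenthal. Local limit theorem and equivalence of dynamic and static points of view for certain ballistic random walks in i.i.d.\ environments. \emph{Ann. Probab.} 44 (2016), 2889--2979.

\bibitem[BSZ03]{BSZ03} E. Bolthausen, A.-S. Sznitman and O. Zeitouni. Cut points and diffusive random walks in random environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 39 (2003), 527--555.

\bibitem[BBLM05]{BBLM05} S. Boucheron, O. Bousquet, G. Lugosi and P. Massart. Moment inequalities for functions of independent random variables. \emph{Ann. Probab.} 33 (2005), 514--560.

\bibitem[Bo18]{Bo18} J. Bourgain. On a homogenization problem. \emph{J. Stat. Phys.} 172 (2018), 314--320.

\bibitem[BK91]{BK91} J. Bricmont and A. Kupiainen. Random walks in asymmetric random environments. \emph{Comm. Math. Phys.} 142 (1991), 345--420.

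\bibitem[CR17]{CR17} D. Campos and A. F. Ram\'irez. Asymptotic expansion of the invariant measure for ballistic random walk in the low disorder regime. \emph{Ann. Probab.} 45 (2017), 4675--4699. arXiv:1511.02945.

\bibitem[ESY08]{ESY08} L. Erd\H os, M. Salmhofer and H.-T. Yau. Quantum diffusion of the random Schr\"odinger evolution in the scaling limit. \emph{Acta Math.} 200 (2008), 211--277.

\bibitem[FR19]{FR19} R. Fukushima and A. F. Ram\'irez. New high-dimensional examples of ballistic random walks in random environment. arXiv:1902.08920.

\bibitem[GO11]{GO11} A. Gloria and F. Otto. An optimal variance estimate in stochastic homogenization of discrete elliptic equations. \emph{Ann. Probab.} 39 (2011), 779--856.

\bibitem[K81]{K81} S. A. Kalikow. Generalized random walk in a random environment. \emph{Ann. Probab.} 9 (1981), 753--768.

\bibitem[LRSS17]{LRSS17} C. Laurent, A. F. Ram\'irez, C. Sabot and S. Saglietti. Velocity estimates for symmetric random walks at low ballistic disorder. arXiv:1701.06308.

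\bibitem[NW61]{NW61} C. St. J. A. Nash-Williams. Edge-disjoint spanning trees of finite graphs. \emph{J. London Math. Soc.} 36 (1961), 445--450.

\bibitem[OA26]{OA26} OpenAI. Directional transience implies ballisticity. Preprint (2026), github.com/openai/math.

\bibitem[Pe22]{Pe22} T. Peretz. Environment viewed from the particle and slowdown for ballistic RWRE in low dimensions. arXiv:2204.12238.

\bibitem[R16]{R16} A. F. Ram\'irez. Random walk in the low disorder ballistic regime. arXiv:1602.06292.

\bibitem[RS19]{RS19} A. F. Ram\'irez and S. Saglietti. New examples of ballistic RWRE in the low disorder regime. \emph{Electron. J. Probab.} 24 (2019), no. 127.

\bibitem[Sa04]{Sa04} C. Sabot. Ballistic random walks in random environment at low disorder. \emph{Ann. Probab.} 32 (2004), 2996--3023.

\bibitem[Sz01]{Sz01} A.-S. Sznitman. On a class of transient random walks in random environment. \emph{Ann. Probab.} 29 (2001), 724--765.

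\bibitem[Sz02]{Sz02} A.-S. Sznitman. An effective criterion for ballistic behavior of random walks in random environment. \emph{Probab. Theory Related Fields} 122 (2002), 509--544.

\bibitem[Sz03]{Sz03} A.-S. Sznitman. On new examples of ballistic random walks in random environment. \emph{Ann. Probab.} 31 (2003), 285--322.

\bibitem[SZ99]{SZ99} A.-S. Sznitman and M. Zerner. A law of large numbers for random walks in random environment. \emph{Ann. Probab.} 27 (1999), 1851--1869.

\bibitem[Tu61]{Tu61} W. T. Tutte. On the problem of decomposing a graph into $n$ connected factors. \emph{J. London Math. Soc.} 36 (1961), 221--230.

\bibitem[YYY21]{YYY21} F. Yang, H.-T. Yau and J. Yin. Delocalization and quantum diffusion of random band matrices in high dimensions I: Self-energy renormalization. arXiv:2104.12048.

\end{thebibliography}

\end{document}
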